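\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title[Nuclear dimension one without classification]{The Cuntz--Toeplitz
algebras have nuclear dimension one: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that a unital extension of a Kirchberg algebra by
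a separable stable AF algebra has nuclear dimension one. A cyclic permutation
replaces the classification theorems used in earlier proofs.
\end{abstract}
\maketitle

\section{Introduction}

The nuclear dimension of Winter and Zacharias (\cite{WZ10}) is a
non-commutative covering dimension. It is at most $n$ when the identity map of
a $C^*$-algebra can be approximately factored through finite-dimensional
algebras using $n+1$ colours, each colour being a map that preserves
orthogonality. Among separable algebras, one colour is enough exactly for the
AF algebras. Kirchberg algebras (the separable, nuclear, simple, purely
infinite $C^*$-algebras) need two (\cite[Theorem~G]{BBSTWW}), and the same
goes for all non-zero separable nuclear $\O_\infty$-stable algebras
(\cite{BGSW22}).

An extension can always be coloured by using separate colours for the ideal
and the quotient (\cite[Proposition~2.9]{WZ10}), and the problem is to make do
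with fewer. Brake and Winter saved a colour for the Toeplitz algebra
(\cite{BW19}). Easo et al.\ then did so in the following setting, which
includes the Cuntz--Toeplitz algebras $\mathcal T_n$ for $n\geq2$.

\begin{theorem}[{\cite[Theorem 1]{E+20}}]\label{Main}
If $0\to J\to A\to B\to 0$ is a unital extension of a Kirchberg algebra $B$ by
a separable stable AF algebra $J$, then $\dimnuc(A)=1$.
\end{theorem}

The proof in \cite{E+20} combines Kirchberg's $\O_\infty$-absorption theorem
and the quasidiagonality of cones with Gabe's classification of
$\O_\infty$-stable maps by $KK$-theory. Evington's generalisation to
$\O_\infty$-stable quotients (\cite{Ev22}) uses the ideal-related form of that
classification. Recently, Evington, Faurot and Schafhauser have recovered
Theorem~\ref{Main} from a general estimate for extensions (\cite{EFS26}). Their
argument rests on Szab\'o's $KK$-uniqueness theorem, and takes a suitable
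2-coloured approximation of $B$ as an input.

The proof given here uses no $KK$-theory, uniqueness theorem,
$\O_\infty$-absorption or quasidiagonality. Its tools are excision of pure
states, Glimm's lemma, quasicentral approximate units, and the basic extension
and lifting results for completely positive maps. Nothing is assumed about the
nuclear dimension of $B$, so the case $J=0$ also reproves that unital Kirchberg
algebras have nuclear dimension one.

\medskip

Here is an outline. Excision produces a copy of the compact operators in the
ultrapower $A_\omega$ which is orthogonal to $J$ and invariant under
multiplication by $A$. Choose a quasicentral element $1-g$ for the sum of $J$
and this copy of the compacts. For $a\in A$, the part $a(1-g)$ lies in an AF
algebra, and it remains to deal with $ag$. We write down a positive element
$f\leq 1-g$ such that $a(1-g)$ and $af$ lie in a common AF algebra $D$. By
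nuclearity of $B$, we can arrange that $af$ approximately contains $N$
orthogonal copies of $ag$, with weights $\frac1N,\frac2N,\dots,1$. Listing the
original copy of $ag$ first, the weights in $af$ and in $ag+af$ are
\begin{equation}
 \diag\big(0,\tfrac1N,\tfrac2N,\dots,1\big)\quad\text{and}\quad
 \diag\big(1,\tfrac1N,\tfrac2N,\dots,1\big).
\end{equation}
A cyclic permutation moves the first matrix to within $\frac1N$ of the second.
This gives a unitary $u$ with $u(af)u^*\approx ag+af$, and so
\begin{equation}
 a\approx a(1-g-f)+u(af)u^*\in D+uDu^*.
\end{equation}
The two colours are $D$ and $uDu^*$.

Several ingredients have earlier sources. Letting the ideal share a colour
with part of the quotient is the strategy of \cite{BW19,E+20}. Implementing
nuclear maps by isometries through excision is Kirchberg's technique (see
\cite[Section~6.3]{Ro02}, and \cite{EK01} for extensions). Shifting along a
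discretised homotopy is a familiar device, used for example in
\cite{Vo91,Da95}. The point of this note is that a single explicit shift
suffices, once $f$ is built from $g$ as in \eqref{eq:f} below.

\section{Two colours for extensions of Kirchberg algebras}

We abbreviate completely positive contractive to c.p.c., and unital completely
positive to u.c.p. A c.p.c.\ map is \emph{order zero} if it preserves
orthogonality of positive elements. We write $x\approx_\delta y$ for
$\|x-y\|\leq\delta$. Fix a free ultrafilter $\omega$ on $\N$, and regard a
$C^*$-algebra $A$ as the constant sequences in its ultrapower
$A_\omega=\ell^\infty(A)/\{(a_n)_n:\lim_{n\to\omega}\|a_n\|=0\}$.

\begin{definition}[{\cite[Definition 2.1]{WZ10}}]
We have $\dimnuc(A)\leq n$ if, given a finite set $\F\subseteq A$ and
$\varepsilon>0$, one can find finite-dimensional $C^*$-algebras
$F_0,\dots,F_n$, c.p.c.\ maps $\psi_i:A\to F_i$ and c.p.c.\ order zero maps
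$\phi_i:F_i\to A$ with $\sum_i\phi_i\psi_i(a)\approx_\varepsilon a$ for
$a\in\F$.
\end{definition}

Apart from Arveson's extension theorem, these are the standard results that we
use.
\begin{enumerate}[(A)]
\item \emph{Excision} (\cite{AAP86}; \cite[Theorem~1.4.10]{BO08}). Given a pure
state $\tau$ on $A$, a finite set $\F\subseteq A$ and $\varepsilon>0$, there is
a positive contraction $d\in A$ with $\tau(d)=1$ and
$dad\approx_\varepsilon\tau(a)d^2$ for $a\in\F$.
\item \emph{Glimm's lemma} (\cite[Section~1.7]{BO08}). Let $H$ be a separable
Hilbert space and $C\subseteq\mathcal B(H)$ a separable unital $C^*$-algebra
with $C\cap\K(H)=0$. Every u.c.p.\ map $C\to M_m$ is a point-norm limit of maps
$x\mapsto(\langle x\xi_l,\xi_i\rangle)_{i,l}$ with $\xi_1,\dots,\xi_m\in H$
orthonormal.
\item \emph{Quasicentrality} (\cite[Section~1]{Ar77}). If $(q_n)_n$ is an
increasing approximate unit for an ideal of a $C^*$-algebra $C$, then for every
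finite set $S\subseteq C$ and $\varepsilon>0$, some convex combination $c$ of
the $q_n$ has $\|[c,x]\|<\varepsilon$ for $x\in S$.
\item \emph{Lifting}. Let $F$ be finite-dimensional. A u.c.p.\ map from $F$
into a quotient of a unital $C^*$-algebra has a u.c.p.\ lift (\cite{CE76}), and
a c.p.c.\ order zero map from $F$ into a quotient has a c.p.c.\ order zero lift
(\cite[Proposition~1.2.4]{Wi09}).
\end{enumerate}

We first reduce the problem to finding two AF subalgebras. The hypothesis below
is an ultrapower version of Jaime and Willett's \emph{weak complexity rank at
most one} (\cite{JW22}), which they show to imply nuclear dimension at most
one.

\begin{proposition}\label{Criterion}
Let $A$ be a unital $C^*$-algebra. Suppose that for each finite set
$\F\subseteq A$ of self-adjoint contractions and each $\varepsilon>0$, there
are positive elements $k_0,k_1\in A_\omega$ with $k_0+k_1=1$ and AF subalgebras
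$D_0,D_1\subseteq A_\omega$ such that
\begin{equation}
 \|[k_i,a]\|\leq\varepsilon\quad\text{and}\quad
 \dist(ak_i,D_i)\leq\varepsilon,\qquad a\in\F,\ i=0,1.
\end{equation}
Then $\dimnuc(A)\leq1$.
\end{proposition}

\begin{proof}
Fix $\F$ and $\varepsilon$. Approximating the square root by polynomials and
using the hypothesis with a smaller tolerance, we can arrange that, for
$a\in\F$, the element $k_i^{1/2}ak_i^{1/2}$ is within $\varepsilon$ both of
$ak_i$ and of a fixed finite-dimensional subalgebra $F_i\subseteq D_i$. Extend
$\mathrm{id}_{F_i}$ to a c.p.c.\ map $E_i:A_\omega\to F_i$ by Arveson's
theorem, and put $\psi_i(a)=E_i(k_i^{1/2}ak_i^{1/2})$. For $a\in\F$ we get
$\psi_i(a)\approx_{3\varepsilon}ak_i$, so
$\psi_0(a)+\psi_1(a)\approx_{6\varepsilon}a$. By (D), the inclusion
$F_i\subseteq A_\omega$ lifts to a sequence of c.p.c.\ order zero maps
$\phi_{i,n}:F_i\to A$. For some $n$, we then have
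$\phi_{0,n}\psi_0(a)+\phi_{1,n}\psi_1(a)\approx_{7\varepsilon}a$ for all
$a\in\F$.
\end{proof}

From now on, fix an extension as in Theorem~\ref{Main}, with quotient map
$\pi:A\to B$. Note that $A$ is separable. Stability of $J$ enters only through
the next proposition, a variant of \cite[Proposition~4(i)]{E+20}.

\begin{proposition}\label{Infinite}
For $d\in A_+\setminus J$ and $n\in\N$, there are $y_1,\dots,y_n\in A$ with
$y_i^*dy_j=\delta_{ij}1$. In particular, $A$ contains $n$ isometries with
pairwise orthogonal ranges.
\end{proposition}

\begin{proof}
As $B$ is simple and purely infinite, it contains an element $b$ with
$b^*\pi(d)b=1$, and $2n$ isometries with pairwise orthogonal ranges (see
\cite[Section~4.1]{Ro02}). Multiplying $b$ by these isometries and lifting
gives $x_1,\dots,x_{2n}\in A$ with $x_i^*dx_j-\delta_{ij}1\in J$.

Since $J\cong J\otimes\K$ is AF, it has an approximate unit of projections $p$,
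each equivalent to a projection orthogonal to itself. Choose such a $p$ so
that, with $r=1-p$, the matrix $M=(rx_i^*dx_jr)_{i,j}$ is at distance less than
$1$ from the unit of $M_{2n}(rAr)$. After replacing the row $(x_i)_i$ by
$(x_ir)_iM^{-1/2}$, we have $x_i^*dx_j=\delta_{ij}r$. Take $v\in J$ with
$v^*v=p$ and $vv^*\leq r$, and set $y_i=x_i+x_{n+i}v$. Then
$y_i^*dy_j=\delta_{ij}(r+v^*rv)=\delta_{ij}1$. The last claim is the case
$d=1$.
\end{proof}

Fix a pure state $\tau$ on $A$ that factors through $B$, and let
$(\rho,H,\Omega)$ be its GNS triple. Then $H$ is separable, $\rho(J)=0$, and
$\rho(A)\cong B$. Also $\rho(A)\cap\K(H)=0$, because $B$ is simple, unital and
infinite-dimensional. Our next step is to realise this representation inside
$A_\omega$.

\begin{proposition}\label{Embed}
There is a linear map $w:H\to A_\omega$ such that
\begin{equation}\label{eq:w}
 w(\eta)^*w(\xi)=\langle\xi,\eta\rangle1\quad\text{and}\quad
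 aw(\xi)=w(\rho(a)\xi),\qquad \xi,\eta\in H,\ a\in A.
\end{equation}
\end{proposition}

\begin{proof}
Given $\F$ and $\varepsilon$, take $d$ as in (A). Since $\tau(d)=1$, we have
$\|\pi(d)\|=1$, so $d_0=(d-\frac12)_+\notin J$. Proposition~\ref{Infinite}
provides $y\in A$ for which $s=d_0^{1/2}y$ is an isometry. Writing
$\kappa(\lambda)=1/\max(\lambda,\frac12)$, we have $s=d\kappa(d)s$ and
$\|\kappa(d)\|\leq2$. Hence
\begin{equation}
 \|s^*as-\tau(a)1\|\leq4\|dad-\tau(a)d^2\|\leq4\varepsilon,\qquad a\in\F.
\end{equation}
By separability, a sequence of such isometries defines $t\in A_\omega$ with
$t^*at=\tau(a)1$ for all $a\in A$. As
$(bt)^*(at)=\langle\rho(a)\Omega,\rho(b)\Omega\rangle1$ for $a,b\in A$, the
formula $w(\rho(a)\Omega)=at$ is well defined and isometric. Its continuous
extension to $H$ satisfies \eqref{eq:w}.
\end{proof}

Fix such a map $w$, and let $\theta_{\xi,\eta}=\langle\,\cdot\,,\eta\rangle\xi$
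denote the rank one operators on $H$. By \eqref{eq:w}, there is a
$^*$-homomorphism
\begin{equation}
 \Lambda:\K(H)\otimes A_\omega\to A_\omega,\qquad
 \Lambda(\theta_{\xi,\eta}\otimes x)=w(\xi)xw(\eta)^*,
\end{equation}
and for $a\in A$, $T\in\K(H)$, $x\in A_\omega$ and $\xi\in H$,
\begin{equation}\label{eq:Lambda}
\begin{gathered}
 a\Lambda(T\otimes x)=\Lambda(\rho(a)T\otimes x),\qquad
 \Lambda(T\otimes x)a=\Lambda(T\rho(a)\otimes x),\\
 \Lambda(T\otimes x)w(\xi)=w(T\xi)x.
\end{gathered}
\end{equation}
As $\rho(J)=0$, the ideal $J$ annihilates the ranges of $w$ and $\Lambda$.

The last preparatory result expresses nuclearity of $B$ in terms of $\rho$.

\begin{proposition}\label{Nuclear}
For a finite set $\mathcal G\subseteq A$ and $\varepsilon>0$, there are
orthonormal vectors $\xi_1,\dots,\xi_m\in H$ and elements $b_1,\dots,b_m\in A$
with $\sum_ib_i^*b_i=1$, such that the map
\begin{equation}
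 \gamma:A\to A,\qquad
 \gamma(a)=\sum_{i,l=1}^m\langle\rho(a)\xi_l,\xi_i\rangle\,b_i^*b_l,
\end{equation}
satisfies $\|\pi(\gamma(a)-a)\|<\varepsilon$ for $a\in\mathcal G$.
\end{proposition}

\begin{proof}
Choose u.c.p.\ maps $\psi:B\to M_m$ and $\phi:M_m\to B$ with
$\|\phi\psi(b)-b\|<\varepsilon$ for $b\in\pi(\mathcal G)$. By (B), we may assume
that $\psi(\pi(a))=(\langle\rho(a)\xi_l,\xi_i\rangle)_{i,l}$ for some
orthonormal vectors $\xi_i$. Let $\tilde\phi:M_m\to A$ be a u.c.p.\ lift of
$\phi$. The matrix $(\tilde\phi(e_{il}))_{i,l}$ is positive, so
$\tilde\phi(e_{il})=\sum_{k=1}^mx_{ki}^*x_{kl}$ for some $x_{ki}\in A$. Set
$b_i=\sum_kt_kx_{ki}$, where $t_1,\dots,t_m\in A$ are isometries with pairwise
orthogonal ranges. Then $b_i^*b_l=\tilde\phi(e_{il})$, so $\sum_ib_i^*b_i=1$
and $\gamma=\tilde\phi\psi\pi$.
\end{proof}

We can now construct the two colours.

\begin{proof}[Proof of Theorem~\ref{Main}]
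By Proposition~\ref{Infinite}, $A$ contains a non-unitary isometry. So $A$ is
not AF, and $\dimnuc(A)\geq1$ by \cite[Remarks~2.2]{WZ10}. For the upper bound,
fix a finite set $\F\subseteq A$ of self-adjoint contractions and $N\in\N$, and
put $\delta=1/N^2$. We will verify the hypothesis of
Proposition~\ref{Criterion} with $\varepsilon=16/N$.

\smallskip
\emph{Step 1: $N$ approximate intertwiners.}
Apply Proposition~\ref{Nuclear} to $\{a,a^2:a\in\F\}$ and $\delta^2/3$ to get
$\xi_i$, $b_i$ and $\gamma$. Take isometries $s_1,\dots,s_N\in A$ with pairwise
orthogonal ranges, and set
\begin{equation}
 v_j=\sum_{i=1}^mw(\xi_i)s_jb_i\in A_\omega,\qquad j=1,\dots,N.
\end{equation}
By \eqref{eq:w}, $v_j^*v_l=\delta_{jl}1$ and $v_j^*av_j=\gamma(a)$ for
$a\in A$. So for $a\in\F$, the element
\begin{equation}\label{eq:Delta}
 \Delta_a:=(av_j-v_ja)^*(av_j-v_ja)=\gamma(a^2)-\gamma(a)a-a\gamma(a)+a^2
\end{equation}
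lies in $A$, does not depend on $j$, and satisfies
$\|\pi(\Delta_a)\|<\delta^2$.

\smallskip
\emph{Step 2: the partition of unity.}
Choose increasing approximate units of projections $(p_n)_n$ for $J$ and
$(P_n)_n$ for $\K(H)$, with $P_1\xi_i=\xi_i$ for all $i$. By (C), there is a
convex combination $e$ of the $P_n$ with $\|[e,\rho(a)]\|<\delta$ for $a\in\F$.
Note that $e\xi_i=\xi_i$. Fix $n_0$ so large that $e\leq P_{n_0}$ and
$\|(1-p_{n_0})\Delta_a(1-p_{n_0})\|<\delta^2$ for $a\in\F$.

By \eqref{eq:Lambda}, the orthogonal sum $I=J+\Lambda(\K(H)\otimes1)$ is an
ideal in the $C^*$-algebra $A+I$, and the projections
$q_n=p_n+\Lambda(P_n\otimes1)$ form an increasing approximate unit for $I$. Put
$r=1-q_{n_0}$. Since $q_{n_0}w(\xi_i)=w(\xi_i)$ and $r\leq1-p_{n_0}$, it follows
from \eqref{eq:Delta} that
\begin{equation}\label{eq:r}
 rv_j=0\quad\text{and}\quad av_jr\approx_\delta v_jar,
 \qquad a\in\F,\ 1\leq j\leq N.
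\end{equation}
Applying (C) to $(q_n)_{n\geq n_0}$, we find a convex combination $1-g$ of
these projections such that
\begin{equation}\label{eq:g}
 \sum_{i=1}^m\|[g,b_i]\|<\delta\quad\text{and}\quad\|[g,a]\|<\delta,
 \qquad a\in\F.
\end{equation}
Then $g$ has finite spectrum and $0\leq g\leq r$, so $rg=gr=g$. Define
\begin{equation}\label{eq:f}
 \tilde g=\sum_{j=1}^N\frac jN\,s_jgs_j^*\quad\text{and}\quad
 f=\Lambda(e\otimes\tilde g).
\end{equation}
As $\tilde g$ is a positive contraction,
$0\leq f\leq\Lambda(P_{n_0}\otimes1)\leq1-r$. Thus $fr=0$ and
$0\leq g+f\leq1$. By \eqref{eq:Lambda}, $\|[f,a]\|<\delta$ for $a\in\F$.

Since $\tilde g$ also has finite spectrum,
\begin{equation}
 D=J+\Lambda\big(\K(H)\otimes C^*(1,\tilde g)\big)
\end{equation}
is an AF algebra. It contains $1-g$ and $f$, and $AD\subseteq D$ by
\eqref{eq:Lambda}. Set $k_0=1-g-f$ and $k_1=g+f$. For $a\in\F$, we have
$\|[k_i,a]\|<2\delta$, $ak_0\in D$ and $af\in D$. It therefore suffices to find
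a unitary $u\in A_\omega$ with
\begin{equation}\label{eq:goal}
 u(af)u^*\approx_{16/N}ag+af,\qquad a\in\F,
\end{equation}
for then Proposition~\ref{Criterion} applies with $D_0=D$ and $D_1=uDu^*$.

\smallskip
\emph{Step 3: the cyclic shift.}
Put $z_0=r$ and $z_j=v_jr$ for $1\leq j\leq N$. Since $rv_j=0$, we have
$z_j^*z_l=\delta_{jl}r$ for $0\leq j,l\leq N$. Hence
$Z=\sum_{j=0}^Nz_jz_j^*$ is a projection and, writing $z_{N+1}=z_0$,
\begin{equation}
 u=1-Z+\sum_{j=0}^Nz_{j+1}z_j^*
\end{equation}
is a unitary with $uz_j=z_{j+1}$ and $u(1-Z)=1-Z$.

Fix $a\in\F$, and write $x=rag$ and $y=af$. Then $x=rxr$ is a contraction and
$y\approx_\delta y^*$. Also $x\approx_\delta ag$, because
$ag-x=(1-r)[a,g]$. For $1\leq j\leq N$, we have
$\tilde gs_j=\frac jNs_jg$, so \eqref{eq:Lambda} and \eqref{eq:g} give
\begin{equation}
 fv_j=\sum_{i=1}^mw(e\xi_i)\tilde gs_jb_i
 =\frac jN\sum_{i=1}^mw(\xi_i)s_jgb_i\approx_\delta\frac jNv_jg.
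\end{equation}
Using this, \eqref{eq:r} and $g=gr=rg$, we obtain
\begin{equation}\label{eq:eigen}
 yz_j=afv_jr\approx_\delta\frac jNav_jg\approx_\delta\frac jNv_jag
 \approx_\delta\frac jNv_jx=\frac jNz_jx.
\end{equation}
Moreover, $yz_0=afr=0$. Set
\begin{equation}
 y_0=\sum_{j=1}^N\frac jN\,z_jxz_j^*\quad\text{and}\quad y_1=(1-Z)y(1-Z).
\end{equation}
Multiplying \eqref{eq:eigen} on the right by $z_j^*$ and summing gives
$yZ\approx_{3/N}y_0$. As $(1-Z)y_0=0$, it follows that
$\|(1-Z)yZ\|\leq3/N$. Since $y\approx_\delta y^*$, taking adjoints gives
$\|Zy(1-Z)\|\leq4/N$. Therefore
\begin{equation}\label{eq:block}
 y=yZ+Zy(1-Z)+y_1\approx_{7/N}y_0+y_1.
\end{equation}
Now $uy_1u^*=y_1$, while
\begin{equation}
 uy_0u^*=\sum_{j=1}^N\frac jN\,z_{j+1}xz_{j+1}^*
 =x+\sum_{j=1}^N\frac{j-1}N\,z_jxz_j^*\approx_{1/N}x+y_0,
\end{equation}
where the estimate holds because the contractions $z_jxz_j^*$ lie in pairwise
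orthogonal corners. Using \eqref{eq:block} twice, we conclude that
\begin{equation}
 uyu^*\approx_{7/N}u(y_0+y_1)u^*\approx_{1/N}x+y_0+y_1
 \approx_{7/N}x+y\approx_\delta ag+af.
\end{equation}
This is \eqref{eq:goal}, and the proof is complete.
\end{proof}

For $2\leq n<\infty$, the universal $C^*$-algebra $\mathcal T_n$ generated by
$n$ isometries with pairwise orthogonal ranges is a unital extension of the
Kirchberg algebra $\O_n$ by $\K$ (\cite{Cu77}), so Theorem~\ref{Main} applies.

\begin{corollary}[\cite{E+20}]
For $2\leq n<\infty$, we have $\dimnuc(\mathcal T_n)=1$.
\end{corollary}

\end{document}
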